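\documentclass[11pt,a4paper]{article}

\usepackage{amssymb, amsmath}

\def\R{\mathbb{R}}
\def\cP{{\cal P}}
\def\wt{{\rm wt}}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{notation}[defn]{Notation}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{On the degree of the denominators in Hilbert's 17th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that there are nonnegative polynomials $F$ of even degree $d$ in $n$ variables such that every nonzero sum of squares $\sigma$ for which $\sigma F$ is a sum of squares has degree at least $(n-1)(d-4\sqrt d)$. For quartics, we show that degree $2n-O(\sqrt n)$ can be necessary. The earlier lower bounds for Hilbert's 17th problem were about $\max\{n,d\}$.
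\end{abstract}

\section{Introduction}

By Artin's solution of Hilbert's 17th problem (\cite{Artin}), every polynomial $F\in\R[X_1,\dots,X_n]$ which is nonnegative on $\R^n$ has a \emph{multiplier}: a nonzero sum of squares of polynomials $\sigma$ such that $\sigma F$ is also a sum of squares. A multiplier of a given degree can be searched for by semidefinite programming, and this degree determines the size of the program. Let $D(n,d)$ be the least integer such that every nonnegative polynomial of degree at most $d$ in $n$ variables has a multiplier of degree at most $D(n,d)$. Hilbert's work on ternary forms (\cite{Hil93}) gives $D(2,d)=O(d^2)$, and a general upper bound, a tower of five exponentials, is proved in \cite{LPR}.

Our subject is the opposite question, namely, how large $D(n,d)$ must be. The multiplier may depend on $F$ in any way and may vanish on any proper algebraic set. For this reason, neither the results on prescribed multipliers (see \cite{Rez}) nor the exponential lower bound for Positivstellensatz refutations in \cite{GV} answer the question.

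Two general lower bounds are known, each of them in one of the parameters. Blekherman, Gouveia and Pfeiffer (\cite{BGP}) obtained $D(n,4)\ge n-O(1)$ from the representation theory of the symmetric group acting on the hypercube. Blekherman, Smith and Velasco (\cite{BSV}) obtained $D(2,d)\ge d-4$ from rational Harnack curves. As for small cases, $D(3,6)\ge4$ was certified by computation in \cite{GKZ}, and Coleman and Pasechnik (\cite{CP}) have recently shown that $D(3,4)=2$ and $D(4,4)\ge4$. We know of no earlier bound which grows with the product $nd$.

The following theorem gives such a bound, with leading constant $1$. It also doubles, asymptotically, the known bound for quartics.

\begin{theorem}\label{main}
For every $n\ge2$ and every even $d\ge4$,
$$D(n,d)\ \ge\ (n-1)(d-4\sqrt d)\qquad\hbox{and}\qquad D(n,d)\ \ge\ \frac{(n-1)d}{6}-1 .$$
If $d$ is a power of $2$, then
$$D(n,d)\ \ge\ (d-2)\Big(n-\sqrt{2n+2}-\frac12\Big).$$
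In particular, $D(n,4)\ge 2n-2\sqrt{2n+2}-1$.
\end{theorem}

The square of a common denominator in a representation of $F$ as a sum of squares of rational functions is a multiplier, so half of each bound applies to these denominators. The theorem does not close the gap with the upper bounds, and for $n=2$ it does not improve on \cite{BSV}.

As in \cite{BSV}, the obstruction comes from a curve with many isolated real points which disappear under a small deformation. We apply this idea to a different curve: a fiber product of hyperelliptic curves $W^2=p(T)$, arranged so that the contributions of the factors to the degree add up. Two devices keep the number of variables small. The deformation turns the equation of one factor into the coordinate of the next, so that a chain of factors of doubling degrees uses a single variable. Moreover, the $T$-line is embedded as a rational normal curve, which reduces the loss caused by each factor. We follow the deformation by rewriting in a monomial basis that does not depend on the parameters, a standard technique in effective real geometry (see \cite[Chapter 12]{BPR}, \cite{JP}).

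\section{A lower bound for the degree}

Let $\delta,m,u,J$ be positive integers, to be chosen in Subsection \ref{final}, and put
$$n=\delta+m,\qquad e=2^Ju,\qquad N=mJ .$$
We identify a pair $(i,j)$, where $1\le i\le m$ and $1\le j\le J$, with the index $\nu=(i-1)J+j\in\{1,\dots,N\}$. Let
$$\omega_\nu=\omega_{i,j}=2^{j-1}u\delta,\qquad
M=\sum_{\nu=1}^N\omega_\nu-\Big\lceil\frac N2\Big\rceil=mu\delta(2^J-1)-\Big\lceil\frac N2\Big\rceil .$$
We are going to construct a positive polynomial of degree at most $2e$ in $n$ variables whose multipliers all have degree at least $2M/\delta$. This bound is empty if $M\le0$, so we assume that $M\ge1$.

For $1\le\nu\le N$, consider the polynomial of degree $2\omega_\nu$
$$p_\nu(T)=N^{-2\omega_\nu}\,(T-\nu+1)(T-\nu)\prod_{l=1}^{\omega_\nu-1}\Big(T-\nu+\frac l{\omega_\nu}\Big)^2 .$$
All its roots lie in $[\nu-1,\nu]$, and
\begin{equation}\label{signs}
p_\nu\le0\ \hbox{ on }[\nu-1,\nu],\qquad p_\nu>0\ \hbox{ on }\R\setminus[\nu-1,\nu],\qquad p_\nu\le1\ \hbox{ on }[0,N].
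\end{equation}
Each power $T^k$ with $k\le2\omega_{i,j}$ is a product of at most $2^ju$ factors taken from $T,T^2,\dots,T^\delta$. Hence we can fix polynomials $P_{i,j}\in\R[Y_1,\dots,Y_\delta]$ with
$$\deg P_{i,j}\le2^ju,\qquad P_{i,j}(T,T^2,\dots,T^\delta)=p_{i,j}(T).$$
Finally, let $H(X)=(X-1)(X-2)\cdots(X-u)$.

First we define a family of curves in $n$-space without real points over the interval $[0,N]$. Then we study a degenerate member of the family, which has many isolated real points over this interval, and we use these points to build a linear functional that excludes multipliers of low degree.

\subsection{The deformation}

Let $\varepsilon>0$. In the ring $\R[Y,X]=\R[Y_1,\dots,Y_\delta,X_1,\dots,X_m]$, define for $1\le i\le m$
\begin{equation}\label{tower}
Q_{i,1}=\frac1\varepsilon\,H(X_i),\qquad
Q_{i,j+1}=\frac1\varepsilon\,\big(Q_{i,j}^2-P_{i,j}(Y)+2\varepsilon\big)\quad(1\le j\le J).
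\end{equation}
By induction, $\deg Q_{i,j}\le2^{j-1}u$ for $1\le j\le J+1$. Since $e\ge2$, all the components of the map $\Psi_\varepsilon:\R^n\to\R^{n-1}$,
$$\Psi_\varepsilon=\big((Y_k-Y_1Y_{k-1})_{2\le k\le\delta},\ (Q_{i,J+1})_{1\le i\le m}\big),$$
have degree at most $e$. We write points of $\R^n$ as $z=(y,x)$, and $|\cdot|$ denotes the Euclidean norm.

\begin{lemma}\label{positive}
For every $\varepsilon>0$, the map $\Psi_\varepsilon$ has a real zero, and there exists $K>0$ such that the polynomial
\begin{equation}\label{defF}
F=Y_1(Y_1-N)+K\,|\Psi_\varepsilon|^2,
\end{equation}
of degree at most $2e$, is positive on $\R^n$.
\end{lemma}

\begin{proof}{Proof.}
Take $t$ so large that $p_\nu(t)>2\varepsilon$ for every $\nu$. Starting from $w_{i,J+1}=0$, we can solve the equations
\begin{equation}\label{chain}
w_{i,j}^2=p_{i,j}(t)-2\varepsilon+\varepsilon w_{i,j+1}\qquad(j=J,\dots,1)
\end{equation}
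with $w_{i,j}>0$. As $H$ takes every positive value, there is $x_i\in\R$ with $H(x_i)=\varepsilon w_{i,1}$. At the point $z=(t,t^2,\dots,t^\delta,x)$ we have $Q_{i,j}(z)=w_{i,j}$ for $1\le j\le J+1$, and so $\Psi_\varepsilon(z)=0$.

Next, we claim that $\Psi_\varepsilon$ has no zero in $B=\{(y,x)\in\R^n\mid 0\le y_1\le N\}$. If $z=(y,x)$ were such a zero, then $y=(t,\dots,t^\delta)$ with $t\in[0,N]$, and the numbers $w_{i,j}=Q_{i,j}(z)$ would satisfy (\ref{chain}) and $w_{i,J+1}=0$. By (\ref{signs}), the inequality $|w_{i,j+1}|\le1$ implies
$$w_{i,j}^2\le p_{i,j}(t)-\varepsilon\le1 .$$
By descending induction this holds for all $(i,j)$, so that $p_\nu(t)\ge\varepsilon$ for every $\nu$. But $t$ belongs to some interval $[\nu-1,\nu]$, where $p_\nu\le0$. This proves the claim.

The set $\{z\in B\mid|\Psi_\varepsilon(z)|\le1\}$ is compact. Indeed, the functions $Y_1,Y_2,\dots,Y_\delta$ are successively bounded on it, and then, by (\ref{tower}), so are $Q_{i,J},\dots,Q_{i,1}$, $H(X_i)$ and $X_i$. Therefore $|\Psi_\varepsilon|^2\ge\gamma$ on $B$ for some $\gamma>0$. Since $Y_1(Y_1-N)$ is at least $-N^2/4$ on $B$ and positive outside $B$, we can take $K=N^2/\gamma$.
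\end{proof}

\subsection{Computations in the quotient algebra}

The polynomials (\ref{tower}) have no limit as $\varepsilon\to0$. In order to include the value $\varepsilon=0$, we replace the $Q_{i,j}$ with $j\le J$ by new variables. Let
$$\cP=\R[T,X_1,\dots,X_m,W_1,\dots,W_N],$$
with weights $\wt(T)=1$, $\wt(X_i)=\delta$ and $\wt(W_\nu)=\omega_\nu$. The weight of a polynomial is the largest weight of its monomials.

A multiplier could vanish on the curve $\Psi_\varepsilon=0$, so we have to consider all the nearby curves $\Psi_\varepsilon=c$ as well. For $c=(a_2,\dots,a_\delta,b_1,\dots,b_m)\in\R^{n-1}$, define $g_1,\dots,g_\delta\in\R[T]$ by
$$g_1=T,\qquad g_k=Tg_{k-1}+a_k\quad(2\le k\le\delta).$$
Then $\deg g_k=k$, and $g_k=T^k$ when $c=0$. The ring homomorphism
$$\phi_c:\R[Y,X]\to\cP,\qquad \phi_c(f)=f(g_1,\dots,g_\delta,X_1,\dots,X_m),$$
satisfies
\begin{equation}\label{weight}
\wt(\phi_c(f))\le\delta\deg f .
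\end{equation}
For $\varepsilon\in\R$ and $c\in\R^{n-1}$, let $I_{\varepsilon,c}\subset\cP$ be the ideal generated by
\begin{equation}\label{generators}
H(X_i)-\varepsilon W_{i,1},\qquad
W_{i,j}^2-\phi_c(P_{i,j})+2\varepsilon-\varepsilon W_{i,j+1}
\end{equation}
for $1\le i\le m$ and $1\le j\le J$, where $W_{i,J+1}$ stands for the constant $b_i$.

\begin{lemma}\label{fibers}
Let $\varepsilon>0$ and $c\in\R^{n-1}$. Then $\phi_c(|\Psi_\varepsilon|^2)\equiv|c|^2$ modulo $I_{\varepsilon,c}$. Moreover, if $f\in\R[Y,X]$ and $\phi_c(f)\in I_{\varepsilon,c}$, then $f$ vanishes on $\Psi_\varepsilon^{-1}(c)$.
\end{lemma}

\begin{proof}{Proof.}
We have $\phi_c(Y_k-Y_1Y_{k-1})=a_k$. Comparing (\ref{tower}) with (\ref{generators}), we obtain by induction that $\phi_c(Q_{i,j})\equiv W_{i,j}$ for $1\le j\le J+1$. In particular $\phi_c(Q_{i,J+1})\equiv b_i$, and the first statement follows.

If $z=(y,x)$ satisfies $\Psi_\varepsilon(z)=c$, then $y_k=g_k(y_1)$ for every $k$. Hence the point $\zeta$ with coordinates $T=y_1$, $X=x$, $W_{i,j}=Q_{i,j}(z)$ is a common zero of the polynomials (\ref{generators}), and $f(z)=\phi_c(f)(\zeta)=0$.
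\end{proof}

\begin{notation}
For $S\subseteq\{1,\dots,N\}$, let $W^S=\prod_{\nu\in S}W_\nu$. We call a polynomial \emph{reduced} if it has the form
\begin{equation}\label{reduced}
q=\sum_{\alpha\in\{0,\dots,u-1\}^m}\ \sum_{S\subseteq\{1,\dots,N\}}q_{\alpha,S}(T)\,X^\alpha W^S ,
\end{equation}
and we write $V_k$ for the finite-dimensional space of reduced polynomials of weight at most $k$.
\end{notation}

\begin{lemma}\label{normalform}
For all $\varepsilon\in\R$, $c\in\R^{n-1}$ and $f\in\cP$, there is a unique reduced polynomial $\rho_{\varepsilon,c}(f)$ congruent to $f$ modulo $I_{\varepsilon,c}$. The map $\rho_{\varepsilon,c}$ is linear and does not increase the weight. For fixed $f$, the coefficients of $\rho_{\varepsilon,c}(f)$ are polynomial functions of $(\varepsilon,c)$.
\end{lemma}

\begin{proof}{Proof.}
Order the monomials by weight, breaking ties lexicographically with
$$X_1>\dots>X_m>W_1>\dots>W_N>T .$$
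We have $\wt(W_{i,1})=\wt(X_i^u)$ and, for $j<J$, $\wt(W_{i,j+1})=\wt(W_{i,j}^2)$. Also, $\phi_c(P_{i,j})$ is a polynomial in $T$ of degree at most $2\omega_{i,j}$. Thus, for every $(\varepsilon,c)$, the leading terms of the polynomials (\ref{generators}) are $X_i^u$ and $W_{i,j}^2$. They are pairwise coprime, so these polynomials form a Gr\"obner basis by Buchberger's criterion (\cite[Chapter 2]{CLO}). The remainder of $f$ on division by this basis is the required $\rho_{\varepsilon,c}(f)$. It is linear in $f$, and no division step increases the weight. As all the leading coefficients equal $1$, the division can be carried out with $\varepsilon$ and $c$ as indeterminates, which proves the last statement.
\end{proof}

\subsection{Bounds for polynomials vanishing at the isolated points}

The ideal $I_{0,0}$ is generated by the polynomials $H(X_i)$ and $W_\nu^2-p_\nu(T)$. If $t\in\R$ is such that $p_\nu(t)\ge0$ for every $\nu$, then its zeros with $T=t$ are all real, and they form the grid
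$$C_t=\{t\}\times\{1,\dots,u\}^m\times\prod_{\nu=1}^N\big\{\pm\sqrt{p_\nu(t)}\big\}.$$
The monomials $X^\alpha W^S$ in (\ref{reduced}) such that $p_\nu(t)>0$ for all $\nu\in S$ are a basis of the functions on this grid, and the remaining ones vanish on it. Therefore, if a reduced polynomial $q$ vanishes on $C_t$, then
\begin{equation}\label{grid}
q_{\alpha,S}(t)=0\quad\hbox{ whenever }p_\nu(t)>0\hbox{ for all }\nu\in S .
\end{equation}

By (\ref{signs}), there are two kinds of points of the open interval $(0,N)$ at which all the $p_\nu$ are nonnegative:
\begin{itemize}
\item for $1\le\nu\le N$, the $\omega_\nu-1$ double roots of $p_\nu$, at which only $p_\nu$ vanishes;
\item for $1\le\nu\le N-1$, the integer $\nu$, at which only $p_\nu$ and $p_{\nu+1}$ vanish.
\end{itemize}
Let $\Theta$ be the finite set of these points, and let $Z=\bigcup_{t\in\Theta}C_t$.

\begin{lemma}\label{vanishing}
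Every nonzero reduced polynomial vanishing on $Z$ has weight at least $M$.
\end{lemma}

\begin{proof}{Proof.}
Let $q$ be such a polynomial and choose $\alpha,S$ with $q_{\alpha,S}\ne0$. Let $S'=\{1,\dots,N\}\setminus S$, and let $\kappa$ be the number of maximal blocks of consecutive integers in $S'$. Then $\kappa\le\lceil N/2\rceil$, and exactly $|S'|-\kappa$ integers $\nu$ satisfy $\{\nu,\nu+1\}\subseteq S'$. By (\ref{grid}), the polynomial $q_{\alpha,S}$ vanishes at each of these integers, and also at the double roots of $p_\nu$ for every $\nu\in S'$. All these roots are distinct, so
$$\deg q_{\alpha,S}\ \ge\ |S'|-\kappa+\sum_{\nu\in S'}(\omega_\nu-1)\ =\ \sum_{\nu\in S'}\omega_\nu-\kappa .$$
It follows that
$$\wt(q)\ \ge\ \deg q_{\alpha,S}+\sum_{\nu\in S}\omega_\nu\ \ge\ \sum_{\nu=1}^N\omega_\nu-\kappa\ \ge\ M .$$
\end{proof}

Fix $\theta>0$ such that the polynomial $G=T(T-N)+\theta$ is negative on $\Theta$. The points of $Z$ do not survive the deformation, but the next lemma shows that the signs of the quadratic forms which they define do survive.

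\begin{lemma}\label{functional}
There exists $\eta>0$ such that, whenever $|\varepsilon|<\eta$ and $|c|<\eta$, there is a linear functional $L_{\varepsilon,c}:\cP\to\R$ vanishing on $I_{\varepsilon,c}$ and satisfying:
\begin{itemize}
\item[(a)] $L_{\varepsilon,c}(f^2)\ge0$ for every $f\in\cP$ with $\wt(f)\le M-1+\delta e$;
\item[(b)] $L_{\varepsilon,c}(Gf^2)\le0$ for every $f\in\cP$ with $\wt(f)\le M-1$, with equality only if $f\in I_{\varepsilon,c}$.
\end{itemize}
\end{lemma}

\begin{proof}{Proof.}
Let $k=M-1+\delta e$ and $Z'=C_{N+1}\cup C_{N+2}\cup\dots\cup C_{N+k+1}$. All the $p_\nu$ are positive at $N+1,\dots,N+k+1$. If $q\in V_k$ vanishes on $Z'$, then by (\ref{grid}) each $q_{\alpha,S}$ has $k+1$ roots, and so $q=0$. For $\lambda>0$, put
$$L(f)=\sum_{\zeta\in Z}f(\zeta)+\lambda\sum_{\zeta\in Z'}f(\zeta).$$
We have just seen that the quadratic form $q\mapsto L(q^2)$ is positive definite on $V_k$. By Lemma \ref{vanishing} and the choice of $\theta$, the form $q\mapsto\sum_{\zeta\in Z}G(\zeta)q(\zeta)^2$ is negative definite on $V_{M-1}$. We fix $\lambda$ so small that $q\mapsto L(Gq^2)$ is negative definite on $V_{M-1}$ too.

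Now define $L_{\varepsilon,c}=L\circ\rho_{\varepsilon,c}$. This functional vanishes on $I_{\varepsilon,c}$, and $L_{0,0}=L$ because $L$ vanishes on $I_{0,0}$. The spaces $V_k$ and $V_{M-1}$ do not depend on the parameters and, by Lemma \ref{normalform}, the forms $q\mapsto L_{\varepsilon,c}(q^2)$ on $V_k$ and $q\mapsto L_{\varepsilon,c}(Gq^2)$ on $V_{M-1}$ depend continuously on $(\varepsilon,c)$. So there exists $\eta>0$ such that, for $|\varepsilon|<\eta$ and $|c|<\eta$, the first form is positive definite and the second one is negative definite.

Finally, let $f\in\cP$ and $q=\rho_{\varepsilon,c}(f)$. Since $f^2-q^2\in I_{\varepsilon,c}$, we have $L_{\varepsilon,c}(f^2)=L_{\varepsilon,c}(q^2)$ and $L_{\varepsilon,c}(Gf^2)=L_{\varepsilon,c}(Gq^2)$. Both (a) and (b) follow, because $\wt(q)\le\wt(f)$, and $q=0$ only if $f\in I_{\varepsilon,c}$.
\end{proof}

\subsection{Obtaining the degree bound}

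The functionals above force a multiplier of low degree to vanish on every curve $\Psi_\varepsilon=c$ with $c$ small. The real points of these curves fill an open subset of $\R^n$, and this yields the bound.

\begin{proposition}\label{nomultiplier}
Let $0<\varepsilon<\eta$, with $\eta$ as in Lemma \ref{functional}, and let $F$ be as in Lemma \ref{positive}. Then every multiplier of $F$ has degree at least $2M/\delta$.
\end{proposition}

\begin{proof}{Proof.}
Suppose that
\begin{equation}\label{identity}
F\sum_lq_l^2=\sum_sh_s^2
\end{equation}
in $\R[Y,X]$, where $\sum_lq_l^2$ is nonzero and has degree $2r<2M/\delta$. Leading forms cannot cancel in a sum of squares of real polynomials, so $\deg q_l\le r$ and $\deg h_s\le r+e$. Since $\delta r\le M-1$, inequality (\ref{weight}) gives, for every $c$,
$$\wt(\phi_c(q_l))\le M-1,\qquad\wt(\phi_c(h_s))\le M-1+\delta e .$$

Consider the open set
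$$\Omega=\{z\in\R^n\mid\ |\Psi_\varepsilon(z)|<\eta,\ \ K|\Psi_\varepsilon(z)|^2<\theta\},$$
which is nonempty because $\Psi_\varepsilon$ has a real zero. Let $z\in\Omega$ and $c=\Psi_\varepsilon(z)$. By (\ref{defF}) and Lemma \ref{fibers},
$$\phi_c(F)\equiv G-\beta\pmod{I_{\varepsilon,c}},\qquad\hbox{where }\beta=\theta-K|c|^2>0 .$$
Applying $L_{\varepsilon,c}\circ\phi_c$ to (\ref{identity}), we get
$$\sum_lL_{\varepsilon,c}\big(G\,\phi_c(q_l)^2\big)=\beta\sum_lL_{\varepsilon,c}\big(\phi_c(q_l)^2\big)+\sum_sL_{\varepsilon,c}\big(\phi_c(h_s)^2\big).$$
The right-hand side is nonnegative by Lemma \ref{functional}(a), while each term on the left is nonpositive by Lemma \ref{functional}(b). Hence all the terms on the left vanish, and $\phi_c(q_l)\in I_{\varepsilon,c}$ for every $l$. By Lemma \ref{fibers}, $q_l(z)=0$.

Thus every $q_l$ vanishes on $\Omega$ and is the zero polynomial, a contradiction.
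\end{proof}

As $F$ is positive, $\deg F\le2^{J+1}u$ and $2\lceil N/2\rceil\le mJ+1$, we have proved the following statement (which is trivial when $M\le0$).

\begin{proposition}\label{general}
For all positive integers $\delta,m,u,J$ and every $d\ge2^{J+1}u$,
$$D(\delta+m,d)\ \ge\ mu(2^{J+1}-2)-\frac2\delta\Big\lceil\frac{mJ}2\Big\rceil\ \ge\ mu(2^{J+1}-2)-\frac{mJ+1}\delta .$$
\end{proposition}

\subsection{Proof of the main result}\label{final}

It remains to choose the four parameters in terms of $n$ and $d$.

\begin{proof}{Proof of Theorem \ref{main}.}
The first inequality is trivial if $d\le16$. For $d>16$, let $b=2^{J+1}$ be the power of $2$ with $\sqrt d\le b<2\sqrt d$, and take $u=\lfloor d/b\rfloor$, $\delta=1$ and $m=n-1$. Then $J\ge1$, $u\ge1$ and $bu\le d$. From $(b-\sqrt d)(b-2\sqrt d)\le0$ we get $b+2d/b\le3\sqrt d$, and therefore
$$u(b-2)\ \ge\ \Big(\frac db-1\Big)(b-2)\ \ge\ d-3\sqrt d+2 .$$
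Since $J\le2^J<\sqrt d$, Proposition \ref{general} gives
$$D(n,d)\ \ge\ (n-1)(d-4\sqrt d+2)-1\ \ge\ (n-1)(d-4\sqrt d).$$

For the other two inequalities, let $b=2^{J+1}$ be the largest power of $2$ not exceeding $d$, and take $u=1$. We have $1\le J\le2^J-1=(b-2)/2$, so $mJ+1\le(m+1)(b-2)/2$. Proposition \ref{general}, with $m=n-\delta$, shows that
\begin{equation}\label{power}
D(n,d)\ \ge\ (b-2)\Big(n-\delta-\frac{n+1}{2\delta}+\frac12\Big)\qquad(1\le\delta\le n-1).
\end{equation}
For $\delta=1$, the same proposition also gives
$$D(n,d)\ \ge\ (n-1)(b-2-J)-1\ \ge\ \frac{(n-1)(b-2)}2-1 .$$
As $d$ is even and $b\ge4$, we have $d\le2b-2\le3(b-2)$, and the second inequality of the theorem follows.

Assume finally that $d=b$. For $n=2$ the third inequality has a negative right-hand side. For $n\ge3$, let $s=\sqrt{(n+1)/2}$ and $\delta=\lceil s\rceil\le n-1$. Then $\delta\le s+1$ and $(n+1)/(2\delta)\le s$, so (\ref{power}) yields
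$$D(n,d)\ \ge\ (d-2)\Big(n-2s-\frac12\Big)\ =\ (d-2)\Big(n-\sqrt{2n+2}-\frac12\Big).$$
\end{proof}

\begin{remark}
{\rm The bounds hold on an open set of polynomials. Indeed, the cone of sums of squares of bounded degree is closed, and multipliers can be normalized to have norm $1$. So the polynomials of degree at most $d$ which have a multiplier of degree less than $D(n,d)$ form a closed set. Take a nonnegative polynomial outside this set and add a small positive multiple of $(1+|z|^2)^{d/2}$. The result is still outside the set and is an interior point of the cone of nonnegative polynomials. In particular, the polynomials in question can be taken of degree exactly $d$, with integer coefficients and with positive definite homogenization.}
\end{remark}

\section{An example}

We write out the construction for quartics in four variables, the first case in which a value $\delta>1$ gives more than $\delta=1$.

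\begin{example}
{\rm Let $\delta=m=2$ and $u=J=1$, so that $N=2$, $\omega_1=\omega_2=2$ and $M=3$. We can take
$$P_1=\frac1{16}(Y_2-Y_1)\Big(Y_2-Y_1+\frac14\Big),\qquad
P_2=\frac1{16}(Y_2-3Y_1+2)\Big(Y_2-3Y_1+\frac94\Big).$$
In the affine coordinates $Y_1,Y_2$ and $W_i=(X_i-1)/\varepsilon$, the polynomial (\ref{defF}) is
$$F=Y_1(Y_1-2)+K(Y_2-Y_1^2)^2+\frac K{\varepsilon^2}\sum_{i=1}^2\big(W_i^2-P_i+2\varepsilon\big)^2 .$$
The set $Z$ consists of five points, whose coordinates $(T,W_1,W_2)$ are
$$\Big(\frac12,\,0,\,\pm\frac{\sqrt3}8\Big),\qquad(1,0,0),\qquad\Big(\frac32,\,\pm\frac{\sqrt3}8,\,0\Big).$$
No nonzero linear combination of $1,T,T^2,W_1,W_2$ vanishes at all of them, in accordance with Lemma \ref{vanishing}. If $\varepsilon>0$ is small and $K$ is large in terms of $\varepsilon$, then $F$ is positive and has no quadratic multiplier. This recovers the inequality $D(4,4)\ge4$ of \cite{CP}.}
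\end{example}

The first bound in Proposition \ref{general} is attained in at least two nontrivial cases. For $(\delta,m,u,J)=(1,2,1,1)$ it reads $D(3,4)\ge2$, which is an equality by \cite[Theorem 1.1]{CP}. For $(\delta,m,u,J)=(1,1,1,2)$ it reads $D(2,8)\ge4$. This is an equality too, because a nonnegative ternary octic becomes a sum of squares after multiplication by a suitable nonzero nonnegative ternary quartic (\cite{Hil93}), and such a quartic is itself a sum of squares (\cite{Hil88}).

\end{document}
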